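\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\makeatletter
\def\@secnumfont{\bfseries}
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Nich}{\mathfrak{B}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fus}{{\odot}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\qbin}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\bref}[1]{\textbf{\ref{#1}}}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

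\begin{document}

\title{Fusion of screened vertices as a shuffle product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Semikhatov and Tipunin showed that screened vertices placed on a line
  form Yetter--Drinfeld modules over the shuffle and Nichols algebras of
  screenings, and that fusion realizes the tensor product of these
  modules. We give a short self-contained proof. When the braiding of
  two vertices is set to zero, fusion becomes the multiplication in a
  larger shuffle algebra, and the theorem follows by cutting a shuffle
  at a vertex. The same cut gives the formulas for the braiding and its
  square.
\end{abstract}

\maketitle

\begin{footnotesize}
  \tableofcontents
\end{footnotesize}

\section{Introduction}
Let $X$ be a braided vector space, $\cH$ its quantum shuffle
algebra~\cite{Ro}, and $\Nich(X)\subset\cH$ the Nichols algebra. In
conformal field theory, $X$ is spanned by screenings, and further spaces
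$Y_1,\dots,Y_n$ are spanned by vertex operators. The main result of
Semikhatov and Tipunin~\cite{ST} is that
\begin{equation*}
  \cH\ot Y_1\ot\cH\ot Y_2\ot\dots\ot\cH\ot Y_n
\end{equation*}
is a Yetter--Drinfeld module under an explicit ``cumulative'' adjoint
action, and that an explicit fusion map identifies it with the tensor
product of the one-vertex modules. This is the content of Propositions
3.3.3 and 4.2.1 and Secs.~4.2.2--4.2.3 of that paper. We collect these
statements in Theorem~\bref{main} and prove it for an arbitrary braiding
and any number of vertices.

\subsubsection*{Motivation}
The proof in~\cite{ST} has four ingredients: the general passage from
Hopf bimodules to Yetter--Drinfeld modules~\cite{Be,BD}, a resummation
of braided binomials, a factorization of the adjoint action obtained by
induction on strands, and a long diagram calculation that moves the
action through the fusion map. The Yetter--Drinfeld axiom is then
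transported from the tensor product. Later work~\cite{Se,ST2} takes the
result from there. The proof below needs none of the four ingredients.
Its only input is that shuffles form a braided Hopf algebra, which is
proved in Appendix~\ref{app}.

\subsubsection*{Outline of the proof}
We treat screenings and vertices as letters of one alphabet and let the
crossing of two vertices be \textit{zero}. The braid equation survives,
so all words form a shuffle algebra~$\cA$. Cutting a shuffle just after
a vertex gives two formulas for the product in $\cA$
(Lemma~\bref{cut}). One says that the product of two multivertex words
is their fusion. Together they say that
\begin{equation*}
  h\cdot k=(h_{(1)}\blacktriangleright k)\cdot h_{(2)},\qquad h\in\cH,
\end{equation*}
where $\blacktriangleright$ is the cumulative action and the braiding is
suppressed. The three main assertions are three readings of this
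relation. Canceling $h_{(2)}$ shows that $\blacktriangleright$ is
conjugation. Applying the coproduct gives the Yetter--Drinfeld axiom.
Multiplying by another word shows that fusion is a module map.

This occupies Sec.~\ref{sec:proof}. In Sec.~\ref{sec:braid}, which the
theorem does not depend on, we restore the braiding of vertices and
obtain Propositions 3.3.8, 4.3.1, and 4.3.5 of~\cite{ST} as well.

\subsubsection*{Remarks on related work}
The displayed relation, and its use to derive the Yetter--Drinfeld
axiom, come from the theory of Hopf algebras with a projection, due to
Radford~\cite{Ra} and developed in the braided setting by
Majid~\cite{Ma} and Bespalov~\cite{Be}. Our map $P$ is the usual
projection of a Hopf module onto its coinvariants~\cite{Sw}. The closest
precedent is the construction of Rosso and Fang presented in~\cite{Fa}:
a highest-weight vector is adjoined to $X$ as a new letter, and modules
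are obtained as coinvariants in the enlarged algebra (see
also~\cite{AHS}). There the new letter has a nonzero self-braiding, and
the degree-two part can be a proper quotient of the tensor square.
Shuffle algebras of noninvertible braidings were considered by
Lebed~\cite{Le}; for partially defined braidings and their extension by
zero, cf.~\cite{Le2}. Sorting shuffles by the origin of an end letter is
the familiar half-shuffle decomposition (see~\cite{GL} for the braided
case), and two-vertex fusion is already written as such a partial
shuffle in~\cite[4.2.4]{ST}.

What is added here is that the zero extension turns fusion into the whole
product, and that the two cutting formulas then replace both the general
structure theory and the explicit calculations.

\subsubsection*{Remark on notation}
Identity maps are denoted by $1$ and the empty word by~$\varnothing$.
Juxtaposition of maps is composition. From now on, every crossing is
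written out, and Sweedler notation is used only where the indexed
factors keep their order.

\section{Multivertex modules and their fusion}\label{sec:proof}

\subsection{The shuffle algebra of screenings and vertices}\label{setup}
Fix vector spaces $X$ and $Y_a$, $a\in I$, over a field, with linear
maps
\begin{equation*}
  X\ot X\to X\ot X,\qquad X\ot Y_a\to Y_a\ot X,\qquad
  Y_a\ot X\to X\ot Y_a,
\end{equation*}
all denoted by $\Psi$. We assume the braid equation
$\Psi_1\Psi_2\Psi_1=\Psi_2\Psi_1\Psi_2$ on each triple product that has
at most one factor~$Y_a$. No braiding between the $Y_a$ is required.

Put $U=\bigoplus_aY_a$ and $V=X\oplus U$, and \textit{extend $\Psi$ by
zero on $U\ot U$}. The braid equation holds on all of $V^{\ot3}$: each
side crosses every pair of strands, so both sides vanish when two
factors are in~$U$. A \textit{word} is a tensor product of letters from
$X$ and the $Y_a$, and the letters of the second kind are its
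\textit{vertices}.

Let $\cA=\bigoplus_{r\ge0}V^{\ot r}$. We also write $\Psi$ for the
crossing of two words, with components
$\Psi_{r,s}:V^{\ot r}\ot V^{\ot s}\to V^{\ot s}\ot V^{\ot r}$. Cuts and
braids performed within one word can be moved through this crossing, the
braids by the braid equation. We refer to this as \textit{naturality}.

The product $\mu(a\ot b)=a\cdot b$ has the components $\Sh_{r,s}$, the
sums of the positive permutation braids of all $(r,s)$-shuffles. The
coproduct $\Delta$ is deconcatenation, the counit $\eps$ is the
coefficient of $\varnothing$, and $S$ acts on $V^{\ot r}$ by $S_r$, the
positive half-twist times $(-1)^r$. The product is associative, and
\begin{gather}
  \Delta\mu=(\mu\ot\mu)(1\ot\Psi\ot1)(\Delta\ot\Delta),\label{bialg}\\
  \mu(S\ot1)\Delta=\mu(1\ot S)\Delta=\eps(\,\cdot\,)\,\varnothing
  \label{antipode}
\end{gather}
(see Appendix~\ref{app}). The words without vertices span the Hopf
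subalgebra $\cH$, and $\Nich(X)$ is the subalgebra generated by~$X$.

Keeping those terms of $\Delta$ whose first factor has no vertices gives
a coaction $\delta:\cA\to\cH\ot\cA$. It cuts a word anywhere before the
first vertex and equals $\Delta$ on~$\cH$. The corresponding part
of~\eqref{bialg} is
\begin{equation}\label{delta-mult}
  \delta\mu=(\mu\ot\mu)(1\ot\Psi\ot1)(\delta\ot\delta).
\end{equation}

\subsection{The modules}
For $\alpha=(a_1,\dots,a_n)$ with $n\ge1$, set
\begin{equation*}
  M_\alpha=\cH\ot Y_{a_1}\ot\dots\ot\cH\ot Y_{a_n},\qquad
  \cK=\bigoplus_\alpha M_\alpha=\cA\ot U.
\end{equation*}
Thus $\cK\subset\cA$ is spanned by the words that end in a vertex.
Concatenation identifies the vector spaces $M_\alpha\ot M_\beta$ and
$M_{\alpha\beta}$. It also identifies $\cK\ot\cH$ with the ideal
$\cJ\subset\cA$ spanned by the words that contain a vertex.

The ``dotted'' actions of~\cite{ST} shuffle screenings into the part of
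a word that precedes its last vertex:
\begin{equation*}
  L=\mu\ot1_U:\cH\ot\cK\to\cK,\qquad
  R=(\mu\ot1_U)(1_{\cA}\ot\Psi):\cK\ot\cH\to\cK.
\end{equation*}
By associativity and naturality, they are commuting left and right
actions on each~$M_\alpha$. We abbreviate
\begin{equation*}
  \rho=(1\ot\Psi)(\Delta\ot1):\cH\ot\cK\to\cH\ot\cK\ot\cH.
\end{equation*}
By coassociativity and naturality,
\begin{equation}\label{rho}
  (\rho\ot1)\rho=(1\ot1\ot\Delta)\rho.
\end{equation}
The \textit{cumulative adjoint action} and the \textit{fusion product}
are the maps
\begin{alignat}{2}
  \Ad&=R(L\ot S)\rho&&:\ \cH\ot M_\alpha\to M_\alpha,\label{Ad}\\
  \fus&=(R\ot1)(1\ot\delta)&&:\ M_\alpha\ot M_\beta\to M_{\alpha\beta}.
  \label{fusion}
\end{alignat}
For comparison with~\cite{ST}, we note that on $X^{\ot r}$ and words
with $N$ letters before the last vertex, \eqref{Ad} reads
\begin{equation*}
  \Ad_{r,N}=\sum_{i=0}^r\Sh_{r-i,N+i}
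  \bigl(\Sh_{N,i}\,\Psi_{1,i}^{\uparrow N}\,S_i^{\uparrow(N+1)}\,
  \Psi_{i,N+1}\bigr)^{\uparrow(r-i)},
\end{equation*}
where ${\uparrow}m$ shifts a braid $m$ strands to the right. Two
vertices never cross in these formulas, so the extension by zero has no
effect on the following statement.

\begin{thm}[Semikhatov--Tipunin]\label{main}\mbox{}
  \begin{enumerate}
  \item\label{i1} The map $\Ad$ is conjugation by the full shuffle
    product: $\Ad=\mu(\mu\ot S)\rho$.

  \item\label{i2} Each $(M_\alpha,\Ad,\delta)$ is a Yetter--Drinfeld
    $\cH$-module. That is, $\Ad$ is an action and
    \begin{equation}\label{YD}
      (\mu\ot1)(1\ot\Psi)(\delta\,\Ad\ot1)\rho
      =(\mu\ot\Ad)(1\ot\Psi\ot1)(\Delta\ot\delta).
    \end{equation}

  \item\label{i3} Fusion is associative, and
    $\fus:M_\alpha\ot M_\beta\to M_{\alpha\beta}$ is an isomorphism of
    Yetter--Drinfeld modules. Here the source has the diagonal action
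    $(\Ad\ot\Ad)(\rho\ot1)$ and the codiagonal coaction
    $(\mu\ot1\ot1)(1\ot\Psi\ot1)(\delta\ot\delta)$.

  \item\label{i4} The same holds over $\Nich(X)$ for the subspaces
    \begin{equation*}
      N_\alpha=\Nich(X)\ot Y_{a_1}\ot\dots\ot\Nich(X)\ot Y_{a_n}.
    \end{equation*}
  \end{enumerate}
\end{thm}

\subsection{Cutting a shuffle at a vertex}

\begin{lemma}\label{cut}
  With the output factors concatenated, the product in $\cA$ is given by
  \begin{alignat}{2}
    \mu&=(L\ot1)\rho&\qquad&\text{on }\cH\ot\cK,\label{cutL}\\
    \mu&=(R\ot1)(1\ot\delta)&&\text{on }\cK\ot\cA.\label{cutR}
  \end{alignat}
  In particular, $\fus=\mu$ on $M_\alpha\ot M_\beta$.
\end{lemma}

\begin{proof}
  Let $k$ be a word ending in the vertex $y$. Cut each shuffle just
  after the strand of~$y$.

  In a term of $h\cdot k$, the letters after the cut form a final
  segment of $h$, which has crossed all of $k$. The rest of $h$ is
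  shuffled arbitrarily with the letters of $k$ that precede~$y$. This
  is~\eqref{cutL}.

  In a term of $k\cdot a$, the letters of $a$ before the cut form an
  initial segment of $a$, which has crossed~$y$. The term vanishes if
  this segment contains a vertex. Otherwise the segment is shuffled
  arbitrarily with the letters of $k$ that precede $y$, and the rest of
  $a$ is untouched. This is~\eqref{cutR}.
\end{proof}

\subsubsection{The inverse of multiplication}
Define
\begin{equation*}
  P=R(1\ot S):\cJ=\cK\ot\cH\to\cK.
\end{equation*}
For $W=\cH$ or $W=M_\beta$, formula~\eqref{cutR} presents $\mu$ as an
endomorphism of $M_\alpha\ot W$. It has the inverse
\begin{equation}\label{nu}
  \nu=(P\ot1)(1\ot\delta).
\end{equation}
Indeed, since $R$ is an action and $\delta$ a coaction, $\nu\mu$ and
$\mu\nu$ send $k\ot w$ to
\begin{equation*}
  R\bigl(k\ot w_{(-2)}\cdot Sw_{(-1)}\bigr)\ot w_{(0)}
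  \quad\text{and}\quad
  R\bigl(k\ot Sw_{(-2)}\cdot w_{(-1)}\bigr)\ot w_{(0)},
\end{equation*}
and both equal $k\ot w$ by~\eqref{antipode}. Taking $W=\cH$, we see that
$\cJ=\cK\cdot\cH$. Moreover,
\begin{equation}\label{Pmu}
  P\mu=1\ot\eps\quad\text{on }\cK\ot\cH,\qquad\qquad
  P\mu=\Ad\quad\text{on }\cH\ot\cK.
\end{equation}
The first equality holds because $P=(1\ot\eps)\nu$, and the second is
\eqref{cutL} combined with~\eqref{Ad}.

\subsubsection{The exchange relation}
By \eqref{cutL}, \eqref{rho}, and~\eqref{Ad}, we have on $\cH\ot\cK$
\begin{equation*}
  \nu\mu=(P\ot1)(L\ot\Delta)\rho
  =\bigl(P(L\ot1)\rho\ot1\bigr)\rho=(\Ad\ot1)\rho.
\end{equation*}
Multiplying the two output factors gives the relation announced in the
Introduction:
\begin{equation}\label{exchange}
  \mu=\mu(\Ad\ot1)\rho\qquad\text{on }\cH\ot\cK.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Conjugation}
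By \eqref{exchange}, \eqref{rho}, and~\eqref{antipode},
\begin{equation*}
  \mu(\mu\ot S)\rho=\mu\bigl(\Ad\ot\mu(1\ot S)\Delta\bigr)\rho=\Ad.
\end{equation*}
This is~\eqref{i1}.

\subsubsection{The action and fusion}
Since $\cJ=\cK\cdot\cH$, the first equality in~\eqref{Pmu} gives
$P(b\cdot h)=\eps(h)P(b)$ for $b\in\cJ$ and $h\in\cH$. It follows that
\begin{equation*}
  P(a\cdot b)=P\bigl(a\cdot P(b)\bigr),\qquad a\in\cA,\quad b\in\cJ,
\end{equation*}
because for $b=k\cdot h$ both sides are $\eps(h)P(a\cdot k)$. Also,
$P=1$ on~$\cK$. Hence $a\ot k\mapsto P(a\cdot k)$ is an action of the
whole algebra $\cA$ on~$\cK$. Under it, $\cH$ acts by $\Ad$ and $\cK$
acts by fusion. In particular, $\Ad$ is an action. Letting the two sides
of~\eqref{exchange} act on $\cK$, we obtain
\begin{equation*}
  \Ad(1\ot\fus)=\fus(\Ad\ot\Ad)(\rho\ot1),
\end{equation*}
so fusion is a module map. It is associative because it is $\mu$, a
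comodule map by~\eqref{delta-mult}, and bijective by~\eqref{nu}.

\subsubsection{The Yetter--Drinfeld axiom}
By \eqref{delta-mult} and~\eqref{Pmu},
\begin{equation*}
  (1\ot P)\delta\mu=
  \begin{cases}
    (\mu\ot\Ad)(1\ot\Psi\ot1)(\Delta\ot\delta)&\text{on }\cH\ot\cK,\\
    (\mu\ot1)(1\ot\Psi)(\delta\ot1)&\text{on }\cK\ot\cH.
  \end{cases}
\end{equation*}
Therefore $(1\ot P)\delta$ applied to \eqref{exchange} is
exactly~\eqref{YD}. This completes \eqref{i2} and~\eqref{i3}.

\subsubsection{Restriction to the Nichols algebra}
Each graded component of $\Nich(X)$ is the image of a sum of braids, the
iterated product. By naturality, a factor in $\Nich(X)$ therefore stays
in $\Nich(X)$ when it crosses another factor. Then
$\Delta\Nich(X)\subset\Nich(X)\ot\Nich(X)$ by~\eqref{bialg}, and
$S\Nich(X)\subset\Nich(X)$ by \eqref{antipode} and induction on the
degree.

Consider the product, in either order, of $h\in\cH$ and
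$b_0\ot y_1\ot b_1\ot\dots\ot y_m\ot b_m$, where the $y_i$ are vertices
and $b_i\in\cH$. Cutting at every vertex shows that it is computed by
deconcatenating $h$ into $m+1$ pieces, carrying the $i$th piece to $b_i$
by crossings, and multiplying it with~$b_i$. Each step
preserves~$\Nich(X)$. Thus $L$, $R$, and $\delta$ restrict to $\Nich(X)$
and the $N_\alpha$, and hence so do $\Ad$, $\fus$, and~$\nu$. This
proves~\eqref{i4}.\qed

\subsubsection{Remark}
The proof of \eqref{i1}--\eqref{i3} consists of equalities between
composites of cuts and sums of braids. It therefore applies unchanged to
objects of a linear monoidal category with direct sums preserved
by~$\ot$. Taking the category freely generated by colored braids gives
the ``universal'' form of the identities, in the braid group algebra.
The same is true of the next section.

\section{Braiding of the fusion product}\label{sec:braid}
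Let $Y$ and $Z$ be two of the vertex spaces, possibly equal. We write
$M_Y=\cH\ot Y$, $M_{YZ}=M_Y\ot M_Z$, and so on. Suppose now that maps
$Y\ot Z\to Z\ot Y$ and $Z\ot Y\to Y\ot Z$ are given, and that the braid
equation holds on the products of $X$, $Y$, and $Z$ in any order. Let
$\Phi$ denote the crossing of two one-vertex words computed with these
maps. It is natural in the sense of~\bref{setup}. The symbols $\Psi$ and
$\mu$ keep their meaning.

\subsection{The braiding}
The Yetter--Drinfeld braiding and its transport to the fusion product
are
\begin{align*}
  c&=(\Ad\ot1)(1\ot\Phi)(\delta\ot1):M_Y\ot M_Z\to M_Z\ot M_Y,\\
  \cB&=\fus\,c\,\fus^{-1}:M_{YZ}\to M_{ZY}.
\end{align*}
Both restrict to the Nichols algebra modules. Extend the right action to
words with one vertex by
\begin{equation*}
  \hR=(\mu\ot1_Y)(1_{\cH}\ot\Phi):M_Y\ot(\cH\ot Z\ot\cH)\to M_{ZY}.
\end{equation*}
Associativity and naturality give $\hR(R\ot1)=\hR(1\ot\mu)$.

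\begin{prop}[{\cite[4.3.1]{ST}}]\label{propB}
  $\cB=-\hR(1\ot S)$, where $S$ acts on the whole factor~$M_Z$. That is,
  on $X^{\ot s}\ot Y\ot X^{\ot t}\ot Z$,
  \begin{equation*}
    \cB=-\Sh_{s,t+1}\,\Phi_{1,t+1}^{\uparrow s}\,S_{t+1}^{\uparrow(s+1)}.
  \end{equation*}
\end{prop}

\subsubsection{Proof of~\ref{propB}}
Performing the crossing of the $Y$ strand first, we write
\begin{equation}\label{c}
  c=\bigl((\Ad\ot1)\rho\ot1_Y\bigr)(1_{\cH}\ot\Phi).
\end{equation}
On $M_Z\ot\cH\ot Y$ we have $\fus=\mu\ot1_Y$ by~\eqref{cutR}. The
exchange relation~\eqref{exchange} thus gives
\begin{equation}\label{fus-c}
  \fus\,c=\hR.
\end{equation}
For $m\in M_Z$ we have $\Delta m=\delta m+m\ot\varnothing$, and so
\eqref{antipode} becomes
\begin{equation}\label{one-vertex}
  \mu(1\ot S)\delta=-1,\qquad \mu(S\ot1)\delta=-S\qquad\text{on }M_Z.
\end{equation}
Consequently,
\begin{equation*}
  -\hR(1\ot S)\fus=-\hR(R\ot S)(1\ot\delta)
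  =-\hR\bigl(1\ot\mu(1\ot S)\delta\bigr)=\hR.
\end{equation*}
Comparison with~\eqref{fus-c} finishes the proof.\qed

\subsection{The squared braiding}
Let $\theta$ be the full twist of all strands of $Y\ot M_Z$. A full
twist is obtained by twisting all strands but the first and then winding
the first around them, so $\theta=\Phi^2(1_Y\ot S^2)$.

\begin{prop}[{\cite[3.3.8, 4.3.5]{ST}}]\label{propB2}
  On $M_Z$ we have $\Ad(S\ot1)\delta=S^2$. On
  $M_{YZ}=\cH\ot Y\ot M_Z$ we have
  \begin{equation*}
    \cB^2=(1\ot1\ot\Ad)(1\ot\Psi\ot1)(\Delta\ot\theta).
  \end{equation*}
\end{prop}

\subsubsection{Proof of~\ref{propB2}}
By \eqref{Pmu} and~\eqref{one-vertex}, $\Ad(S\ot1)\delta=-PS$. The map
$S$ sends $M_Z$ to $Z\ot\cH$. There $P=\Psi(1\ot S)=-S$, because
$\Psi_{1,t}S_t^{\uparrow1}=-S_{t+1}$. This proves the first claim.

By \eqref{delta-mult} and naturality, $\hR$ is a comodule map on
$M_Y\ot M_Z$ with the codiagonal coaction. Hence $\cB=\hR\,\fus^{-1}$ is
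a comodule map. Let $e=\eps\ot1$ be the projection onto the words that
begin with a vertex. Since $(1\ot e)\delta=1$,
\begin{equation}\label{cofree}
  \cB^2=(1\ot e\cB^2)\delta,
\end{equation}
and it remains to find $e\cB^2$. By~\eqref{fus-c} with $Y$ and $Z$
interchanged, $\cB^2=\hR\,c\,\nu$. A term of $\hR$ on $M_Z\ot M_Y$
begins with a vertex only if the second word is a single vertex and
crosses all of the first word. Thus $e\hR=\Phi(1\ot e)$, and
\eqref{c} gives
\begin{equation*}
  e\cB^2=\Phi(\Ad\ot1_Y)(1\ot\Phi)\nu.
\end{equation*}
Substitute
$\nu=(\mu\ot1\ot1)(1\ot\Psi\ot1)\bigl(1\ot1\ot(S\ot1)\delta\bigr)$. By
naturality, the action property $\Ad(\mu\ot1)=\Ad(1\ot\Ad)$, and the
first claim,
\begin{align*}
  e\cB^2&=\Phi(\Ad\ot1_Y)(1\ot\Phi)\bigl(1\ot1\ot\Ad(S\ot1)\delta\bigr)\\
  &=(1_Y\ot\Ad)(\Psi\ot1)\bigl(1\ot\Phi^2(1\ot S^2)\bigr).
\end{align*}
Inserting this in~\eqref{cofree} proves the second claim.\qed

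\section{One-dimensional $X$}
As an illustration, let $X$ be spanned by $x$ and $Y$ by $y$. Let $\Psi$
be the flip multiplied by $q^2$ on $x\ot x$ and by $q^{-j}$ on $x\ot y$
and $y\ot x$. Put $F(r)=x^{\ot r}$ and $v_s=x^{\ot s}\ot y$, and let
$\qbin{r}{i}$ be the Gaussian binomial in~$q^2$. Then
$SF(i)=(-1)^iq^{i(i-1)}F(i)$ and
\begin{equation*}
  L\bigl(F(r)\ot v_s\bigr)=\qbin{r+s}{r}v_{r+s},\qquad
  R\bigl(v_s\ot F(r)\bigr)=q^{-jr}\qbin{r+s}{r}v_{r+s}.
\end{equation*}
Definition~\eqref{Ad} and the $q$-binomial theorem give
\begin{align*}
  \Ad\bigl(F(r)\ot v_s\bigr)
  &=\qbin{r+s}{r}\sum_{i=0}^r(-1)^iq^{i(i-1)+2i(s-j)}\qbin{r}{i}v_{r+s}\\
  &=\qbin{r+s}{r}\prod_{a=s}^{s+r-1}\bigl(1-q^{2a-2j}\bigr)\,v_{r+s}.
\end{align*}
At $q=e^{\pi\sqrt{-1}/p}$, this is the action used in~\cite[Sec.~5]{ST}
for the $(p,1)$ models. The decomposition of products of simple modules
conjectured there is a separate matter, settled in~\cite{Se}.

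\section{Conclusions}
The multivertex modules are the homogeneous pieces of one left module
$\cK$ over the shuffle algebra $\cA$ with zero vertex braiding. Words
without vertices act on $\cK$ by the cumulative adjoint action, and
words ending in a vertex act by fusion. The compatibility of these two
actions, the Yetter--Drinfeld axiom, and the formula for the braiding
all come from the single relation~\eqref{exchange} in~$\cA$.

\appendix
\section{Shuffles for a noninvertible braiding}\label{app}
We prove the facts quoted in~\bref{setup} for any solution
$\Psi:V\ot V\to V\ot V$ of the braid equation. They are due to
Rosso~\cite{Ro} for invertible $\Psi$, and are stated in this generality
in~\cite[Theorem~1]{Le}.

Call a product of the $\Psi_i$ \textit{reduced} if no two strands cross
twice. By Matsumoto's theorem~\cite{Mt}, any two reduced expressions of
a permutation are related by the braid relations alone. A reduced
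product thus depends only on the final order of its strands; this is the
positive permutation braid of that order. All products below are
reduced, so it suffices to compare final orders.

\subsection{Product and coproduct}
Both $\mu(\mu\ot1)$ and $\mu(1\ot\mu)$ are the sum over all
interleavings of three words, which proves associativity. An
interleaving of two words together with a cut is the same as a cut of
each word, an interleaving of the two initial segments, and an
interleaving of the two final segments. This is~\eqref{bialg}.

\subsection{Antipode}
On $V^{\ot r}$ with $r\ge1$, we have
$\mu(S\ot1)\Delta=\sum_{i=0}^r(-1)^iD_i$, where $D_i$ is the sum over
the interleavings of $(i,\dots,1)$ with $(i+1,\dots,r)$. For
$1\le j\le r$, let $E_j$ be the sum over the orders that begin with $j$
and continue with an interleaving of $(j-1,\dots,1)$ with
$(j+1,\dots,r)$. Put $E_0=E_{r+1}=0$. Sorting by the first letter gives
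$D_i=E_i+E_{i+1}$, so the alternating sum vanishes. The mirror argument,
with the last letter, applies to $\mu(1\ot S)\Delta$. This
proves~\eqref{antipode}.

\end{document}
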